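\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sep}{\mathbin{\#}}
\newcommand{\Span}{\operatorname{Span}}

\title{Space-time transformations in every dimension and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maps that preserve light cones in one direction on a real quadratic space of dimension at least three and arbitrary indefinite signature $(k,l)$. No regularity is assumed. If $|k-l|\ge2$, such a map is a similarity or it sends the complement of a hypersurface into one light cone. If $|k-l|\le1$, other maps exist, and each of them is locally constant for a non-archimedean valuation of $\R$. In particular, the Mori--\v Semrl form of Alexandrov's theorem holds in all dimensions $n\ge4$ and fails for $n=3$, where we find the missing alternative. In every signature, a continuous light cone preserver is a similarity or has its range in a light cone.
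\end{abstract}

\section{Introduction and statement of the main results}

\subsection{The problem}

Let $\M_n$ be the space $\R^n$ with the form $q(x)=x_n^2-x_1^2-\dots-x_{n-1}^2$. Two events $x,y$ are \textbf{coherent}, written $x\sim y$, if $q(x-y)=0$. The events coherent with $a$ form the \textbf{cone} $\C(a)$. A \textbf{null vector} is a vector $v\ne0$ with $q(v)=0$, and a \textbf{coherent line} is a line directed by a null vector. A map $\phi$ is a \textbf{coherency preserver} if
\[
x\sim y\ \Longrightarrow\ \phi(x)\sim\phi(y).
\]
We call $\phi$ \textbf{standard} if it is affine and multiplies $q(x-y)$ by a nonzero constant. For $n\ge3$, the standard maps of $\M_n$ into itself are the Poincar\'e similarities.

By Alexandrov's theorem \cite{Al,Ze}, a bijection of $\M_4$ that preserves coherency in both directions is standard. De Seguins Pazzis and \v Semrl \cite{SS} proved that a continuous coherency preserver of $\M_4$ is either standard or \textbf{degenerate}, meaning that its range lies in a cone. Their argument also shows that, for $n\ge5$, a non-degenerate continuous coherency preserver of $\M_n$ never identifies two distinct coherent events. Mori and \v Semrl \cite{MS} then removed the continuity assumption: every coherency preserver of $\M_4$ satisfies one of the conditions (1)--(3) below. They note that most of their discussion carries over to $n\ge5$. They leave open the case $n=3$, and they ask what happens for more general symmetric bilinear forms.

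We answer both questions. For Minkowski spaces the result is as follows.

\begin{theorem}\label{mink}
Let $n\ge3$ and $m\ge2$, and let $\phi:\M_n\to\M_m$ be a coherency preserver. Then one of the following holds.
\begin{enumerate}
\item[(1)] $\phi$ is standard.
\item[(2)] There is an event $p$ such that $\phi(\M_n\setminus\{p\})$ lies in a cone.
\item[(3)] There is a coherent line $\ell$ such that $\phi(\M_n\setminus\ell)$ lies in a coherent line.
\item[(4)] $n=3$, and $\phi$ is locally constant for the topology of a valuation of $\R$. Its range lies either in the union of two coherent lines, or in a set $\{c_1,c_2\}\cup(\C(c_1)\cap\C(c_2))$ with $c_1\not\sim c_2$.
\end{enumerate}
For $n=m=3$, neither of the two kinds of range in (4) can be omitted.
\end{theorem}

Throughout, a \textbf{valuation} is a nontrivial Krull valuation $\|\cdot\|$ of any rank, written multiplicatively. An example is any extension to $\R$ of the $2$-adic absolute value.

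The simplest map that satisfies none of (1)--(3) takes four values. Given $(x,y,t)\in\M_3$, find the first term of largest valuation in the list
\[
1,\qquad t+x,\qquad t-x,\qquad t^2-x^2-y^2,
\]
and send $(x,y,t)$ to the corresponding term of the list
\[
(0,0,0),\qquad(1,0,1),\qquad(-1,0,1),\qquad(0,0,2).
\]

\subsection{Arbitrary quadratic spaces}

The definitions above make sense for maps between any two real quadratic spaces. From now on, $(V,q)$ and $(V',q')$ are finite-dimensional non-degenerate real quadratic spaces, with polar forms $b$ and $b'$ (so that $b(x,x)=q(x)$). We assume that
\begin{center}
$V$ has dimension $n\ge3$ and Witt index $\nu\ge1$, and $V'$ has Witt index at most $\nu$.
\end{center}
We call $V$ \textbf{split} if $n-2\nu\le1$, that is, if its signature $(k,l)$ satisfies $|k-l|\le1$. A map $\phi:V\to V'$ is \textbf{almost degenerate} if there are $c\in V'$ and a nonzero polynomial $P$ on $V$ such that $\phi(x)\in\C(c)$ whenever $P(x)\ne0$.

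\begin{theorem}\label{main}
Let $\phi:V\to V'$ be a coherency preserver that is neither standard nor almost degenerate. Then $V$ is split, and $\phi$ is locally constant for the topology of a valuation of $\R$.
\end{theorem}

The condition on the signature is exact.

\begin{theorem}\label{sharp}
If $V$ is split, there is a coherency preserver $V\to V$ that is neither standard nor almost degenerate.
\end{theorem}

The new maps are very irregular, so the theorem of \cite{SS} extends to all signatures and to dimension three.

\begin{corollary}\label{cont}
Let $\phi:V\to V'$ be a coherency preserver.
\begin{enumerate}
\item[(a)] If $\phi$ is Lebesgue measurable, or continuous at some point, then it is standard or almost degenerate.
\item[(b)] If $\phi$ is continuous, then it is standard or degenerate.
\end{enumerate}
\end{corollary}

The standing assumptions are needed even for (b). On a plane with form $x_1x_2$, every map $(x_1,x_2)\mapsto(\alpha(x_1),\beta(x_2))$ preserves coherency. If $V'$ is the orthogonal sum of $V$ and a hyperbolic plane containing the null vector $v$, then $x\mapsto x+h(x)v$ preserves coherency for every function $h$.

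Lester \cite{Le} treated cone preserving bijections for general quadratic forms. We borrow the induced map on the lines through a point from \cite{SS}, and the use of the conformal compactification from \cite{MS}. Colouring points by a coordinate of largest valuation is an idea of Monsky \cite{Mo}. Hales and Straus \cite{HS} and Carter and Vogt \cite{CV} showed that valuations govern the corresponding colourings and collinearity preservers of projective planes. Struyve \cite{St} related epimorphisms of thick Moufang buildings to valuations. His theorem does not cover our maps, which are defined only on an affine part of a quadric and need not have a thick image. None of these results is used in the proofs.

We do not parametrize all locally constant preservers, and for $\nu\ge2$ we do not find the smallest exceptional set of an almost degenerate map. Maps on proper subdomains, which \cite{MS} also treats in dimension four, are not considered.

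\subsection{Structure of the article}

Section \ref{basic} collects preliminaries on quadrics and valuations. Section \ref{examples} contains the constructions. Theorem \ref{main} and Corollary \ref{cont} are proved in Section \ref{proof}. The idea is to restrict $\phi$ to coherent lines and to compare the period groups of the resulting functions of one variable: either these groups vanish and $\phi$ is standard, or they define a valuation. Section \ref{minksection} completes the proof of Theorem \ref{mink}.

\section{Basic lemmas}\label{basic}

\subsection{The compactification}

Unless another topology is named, the words \emph{open}, \emph{closed} and \emph{dense} refer to the Zariski topology on real points. A property holds \emph{generically} if it holds on a nonempty open set. Recall that the zero set of an indefinite quadratic form of rank at least $3$ is irreducible and spans the ambient space, and that every quadratic form vanishing on it is a multiple of the given one.

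Equip $E=V\times\R^2$ with the form $Q(x,s,t)=q(x)-st$, whose polar form is denoted by $B$. Its Witt index is $r=\nu+1$. Let $X$ be the projective quadric $Q=0$. We do not distinguish a point of $X$ from a vector representing it, and we call two points coherent if they are $B$-orthogonal.

The map $x\mapsto[x,1,q(x)]$ identifies $V$, with its coherency relation, with the complement in $X$ of the cone of $\omega=[0,0,1]$. The other points of that cone are the points $[v;t]:=[v,0,2t]$ with $v$ null and $t\in\R$. For $x\in V$,
\[
x\sim[v;t]\iff b(x,v)=t,\qquad\qquad [v;t]\sim[w;t']\iff b(v,w)=0 .
\]
We put $[v;\infty]=\omega$, so that $L_v=\{[v;t]:t\in\R\cup\{\infty\}\}$ is a projective line.

The translations of $V$ and the inversion $x\mapsto x/q(x)$ extend to isometries of $E$. The latter exchanges $0$ and $\omega$. The quadric $X$ and its cones are irreducible, so a proper closed subset of $X$ contains only finitely many cones. The objects attached to $V'$ in the same way are denoted by $E',Q',B',X',\omega'$.

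\subsection{Valuations}

Given a valuation with ring $\cO$, we call the sets $t\cO$, $t\ne0$, \emph{balls}. They form a base of neighbourhoods of $0$ for a field topology, and hence define a topology on $V$ for which rational maps are continuous. A set is \emph{bounded} if it lies in a ball. Like any nonzero subgroup of $\R$, a ball contains arbitrarily large real numbers of both signs.

We need two standard facts \cite{EP}. Valuations of $\R$ exist. If two valuations define different topologies, then every nonempty open set for the first meets every nonempty open set for the second (the approximation theorem).

\begin{lemma}\label{wild}
A nonempty $\|\cdot\|$-open subset of $V$ meets every measurable set of positive measure. In particular, it is dense for the Euclidean and Zariski topologies.
\end{lemma}

\begin{proof}
The set contains a coset $x+G$ of a group $G=(t\cO)^n$. Every nonzero real number or its inverse lies in $\cO$, so $\cO$ is not a null set. Hence $G$ is not null, by Fubini's theorem, and it has a countable subgroup $G_0$ that is dense in the Euclidean sense. If a set $A$ of positive measure missed $x+G$, then so would $A+G_0$, which has full measure. This is impossible.
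\end{proof}

\begin{lemma}\label{val}
Let $G,H$ be nonzero proper additive subgroups of $\R$. Assume that, for every $\lambda\ne0$, one of $G$ and $\lambda H$ contains the other. Then there is a valuation for which $G$ and $H$ are open and bounded.
\end{lemma}

\begin{proof}
The set $I=\{\lambda:\lambda H\subset G\}$ is an additive group, and $I\ne\R$. Also $I\ne0$, since otherwise $G\subset\lambda H$ for all $\lambda\ne0$, whence $H=\R$. Thus $\cO=\{t:tI\subset I\}$ is a proper subring of $\R$.

If $t\notin\cO$, choose $\lambda\in I$ with $t\lambda\notin I$. Then $\lambda H\subset G\subset t\lambda H$, so $t^{-1}H\subset H$ and $t^{-1}\in\cO$. Hence $\cO$ is a valuation ring.

Fix $\lambda\in I\setminus\{0\}$ and $g\notin G$. For every $h\in H$ we have $h\lambda\cO\subset G$, and so $\|h\lambda\|<\|g\|$. Thus $G$ is open and $H$ is bounded. Finally $G\subset\mu H$ for $\mu\notin I$, so $H$ is open and $G$ is bounded.
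\end{proof}

An open bounded subgroup determines the topology, since its nonzero multiples form a base of neighbourhoods of $0$.

\section{A constructive view of the new maps}\label{examples}

Assume that $V$ is split, and fix any valuation. Choose coordinates on $E$ in which
\[
Q(x)=\sum_{i=1}^r x_ix_{-i}\pm x_0^2,
\]
the coordinate $x_0$ being absent when $n$ is even. Order the indices as
\[
1,\ 2,\ \dots,\ r,\ 0,\ -r,\ \dots,\ -2,\ -1,
\]
so that $i\mapsto-i$ reverses the order. The \textbf{colour} of $x\in X$ is the first index $i$ for which $\|x_i\|$ is maximal.

\begin{proof}[Proof of Theorem \ref{sharp}]
The colour $0$ does not occur, since otherwise $x_0^2$ would strictly dominate the other terms of $Q(x)$.

Let $x$ and $y$ have colours $i$ and $-i$, and scale them so that $x_i=y_{-i}=1$. If $j$ precedes $i$, then $\|x_j\|<1$. If $j$ follows $i$, then $\|y_{-j}\|<1$. Hence all terms of
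\[
2B(x,y)=\sum_{j\ne0}x_jy_{-j}\pm2x_0y_0
\]
have valuation less than $1$, except for $x_iy_{-i}=1$. So points of opposite colours are never coherent.

Take $r$ mutually orthogonal hyperbolic pairs in $E$, and a point of $X$ that is orthogonal to none of these $2r$ vectors. An isometry sending that point to $\omega$ produces points $a_{\pm1},\dots,a_{\pm r}\in V$ such that $a_i\sim a_j$ if and only if $i\ne-j$. Send each point of $V$ of colour $i$ to $a_i$. This defines a coherency preserver, which is not standard because its range is finite.

The points of colour $i$ are dense: take $x_i=1$, choose the $x_j$ with $j\ne\pm i$ freely in the maximal ideal of $\cO$, and solve $Q(x)=0$ for $x_{-i}$. No point of $X$ is coherent with all the $a_i$, since the orthogonal complement of their span is anisotropic. Therefore the map is not almost degenerate.
\end{proof}

For $V=\M_3$ this gives the map of the introduction. The following two variants prove the last assertion of Theorem \ref{mink}.

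\begin{example}\label{ex}
Let $V=\M_3$, and let $F$ be the residue field. Scale each $x\in X$ so that $\max\|x_j\|=1$, and denote reduction by a bar.

(a) Take parallel coherent lines $\ell=\R v$ and $\ell^*=d+\R v$ with $b(d,v)\ne0$. Coherency is a bijection between them. Let $\theta:\mathbb P^1(F)\to\ell$ take at least three values. If $(\bar x_1,\bar x_2)\ne0$, send $x$ to $\theta([\bar x_1:\bar x_2])$. Otherwise $\bar x_0=0$, and we send $x$ to the point of $\ell^*$ coherent with $\theta([\bar x_{-2}:-\bar x_{-1}])$. Coherent points $x,y$ of the first and second kind satisfy $\bar x_1\bar y_{-1}+\bar x_2\bar y_{-2}=0$, so coherency is preserved.

(b) Take $c_1\not\sim c_2$. Let $\theta$ map the conic $x_2x_{-2}\pm x_0^2=0$ over $F$ into $\C(c_1)\cap\C(c_2)$, with at least three values. Send $x$ to $c_1$ if $\bar x_1\ne0$, to $c_2$ if $\bar x_{-1}$ is its only nonzero reduced coordinate, and to $\theta([\bar x_2:\bar x_0:\bar x_{-2}])$ otherwise. Points of the first two kinds are not coherent. Coherent points of the third kind give the same point of the conic, because the conic contains no line. So coherency is preserved.

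In both cases the fibres are $\|\cdot\|$-open, hence dense, and the range contains four points with no common coherent point. So (1)--(3) fail. The range in (a) contains three pairwise coherent points, and the range in (b) contains three pairwise non-coherent points. Thus each map has only one of the two kinds of range in (4).
\end{example}

\section{From coherency preservers to similarities}\label{proof}

Up to the proof of Theorem \ref{main}, $\phi:V\to V'$ is a coherency preserver that is not almost degenerate.

\subsection{General considerations}

Let $\Omega\subset X$ be open and nonempty, and let $h$ be a coherency preserver from $\Omega$ to the projective quadric of a non-degenerate quadratic space. We call $h$ \textbf{ample} if $\{x:h(x)\not\sim c\}$ is dense for every point $c$ of that quadric.

\begin{lemma}\label{lower}
Let $h$ be ample, let $S\subset E$ be totally isotropic, and let $\Omega_S\subset\Omega$ be a nonempty open subset of $\mathbb P(S)$. Then $h(\Omega_S)$ spans a totally isotropic subspace of dimension at least $\dim S$.
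\end{lemma}

\begin{proof}
Total isotropy is clear. For the bound we use induction, the case $\dim S=1$ being trivial. Pick $s\in\Omega_S$ and $s'\in S\setminus\R s$. The vector $B(x,s')s-B(x,s)s'$ lies in $S\cap x^\perp$. It belongs to $\Omega_S$ when $x\sim s$ and $x\not\sim s'$, and hence for generic $x\in X$.

By ampleness we can choose such an $x\in\Omega$ with $h(x)\not\sim h(s)$. By induction, $h(\Omega_S\cap x^\perp)$ spans a subspace of $h(x)^\perp$ of dimension at least $\dim S-1$. This subspace does not contain $h(s)$.
\end{proof}

\begin{lemma}\label{ample}
The map $\phi:V\to X'$ is ample, and $V'$ has Witt index $\nu$.
\end{lemma}

\begin{proof}
Choose a nonempty open set $\Omega\subset V$ such that $W=\Span\phi(\Omega)\subset E'$ has the least possible dimension. By minimality, $\{x:B'(\phi(x),c)\ne0\}$ is dense for every $c\notin W^\perp$.

Put $R=W\cap W^\perp$. As $\phi$ is not almost degenerate, $R$ contains no point of $V'$, so $R\subset\omega'^\perp$. Hence $\phi(x)\notin R$ for all $x$, and $\phi$ induces an ample map from $\Omega$ to the quadric of $W/R$. By Lemma \ref{lower}, $W/R$ has Witt index at least $r$. But $E'$ has Witt index at most $r$. It follows that $R=0$, that $E'$ has Witt index $r$, and that $W^\perp$ is anisotropic. Thus no point of $X'$ lies in $W^\perp$.
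\end{proof}

For a totally isotropic subspace $S\subset E$ that meets $V$, let $\phi[S]$ be the span of the images of its points in $V$. If $S$ is maximal, then so is $\phi[S]$, by the last two lemmas.

\begin{lemma}\label{transv}
Let $e\in V$, and let $\Omega\subset V\setminus\{e\}$ be a nonempty open subset of $\C(e)$. Let $N\subset E'$ be totally isotropic. Then some maximal totally isotropic subspace $M\subset E$ meets $\Omega$ and satisfies $\phi[M]\cap N=0$.
\end{lemma}

\begin{proof}
Among the $M$ that meet $\Omega$, choose one with $\dim(\phi[M]\cap N)$ minimal. Suppose that this intersection contains a vector $c\ne0$. Pick $m\in M\cap\Omega$ and $m'\in M\setminus\R m$, and for $x\in X$ put
\[
y=B(x,m')m-B(x,m)m',\qquad z=B(x,e)y-B(y,e)x .
\]
Then $y\in M\cap x^\perp$, and $z$ is an isotropic vector of $e^\perp$. If $x$ is coherent with $m$ but with neither $m'$ nor $e$, then $y$ and $z$ both represent $m$. Hence $y\in V$ and $z\in\Omega$ for generic $x$. Choose such an $x\in V$ with $\phi(x)\not\sim c$.

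The maximal totally isotropic subspace $M_1=\R x+(M\cap x^\perp)$ contains $z$, so it meets $\Omega$. By Lemma \ref{lower}, $\phi[M\cap x^\perp]=\phi[M]\cap\phi(x)^\perp$. Therefore
\[
\phi[M_1]=\R\phi(x)\oplus(\phi[M]\cap\phi(x)^\perp).
\]
Pairing with $c$ shows that $\phi[M_1]\cap N\subset\phi[M]\cap N\cap\phi(x)^\perp$. This contradicts minimality.
\end{proof}

\subsection{Images of coherent lines}

Fix $e\in V$. Apply the isometry of $E$ that extends $x\mapsto(x-e)/q(x-e)$, and an isometry of $E'$ that sends $\phi(e)$ to $\omega'$. Then $\phi$ becomes a coherency preserver
\[
f:\{x\in V:q(x)\ne0\}\cup\{[v;t]:v\text{ null},\ t\ne0\}\cup\{\omega\}\longrightarrow X'
\]
with $f(\omega)=\omega'$. We call $f$ the \textbf{chart at $e$}. The preceding lemmas apply to it, and the coherent lines through $e$ correspond to the lines $L_v$.

For a totally isotropic subspace $S\subset V$, we have $f[S\times0\times\R]=\delta(S)\times0\times\R$ for a totally isotropic subspace $\delta(S)\subset V'$. Moreover $\dim\delta(S)\ge\dim S$, and $\delta(S)\perp\delta(T)$ whenever $S\perp T$.

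We shall see that $\delta(\R v)$ is one-dimensional for each null vector $v$, and we write $\delta(v)$ for a chosen generator. Null vectors $v,w$ are \textbf{separated}, written $v\sep w$, if $\delta(v)$ and $\delta(w)$ are not orthogonal. This forces $b(v,w)\ne0$. A \textbf{frame} is a family of null vectors $w_1,v_1,\dots,w_\nu,v_\nu$ such that $w_i\sep v_i$ and $b(w_i,v_i)=1$, all other pairs being orthogonal. We call $w_i$ and $v_i$ \emph{partners}. The orthogonal complement of the image of a frame under $\delta$ is anisotropic. Hence every null vector is separated from some member of the frame.

\begin{lemma}\label{frames}
\begin{enumerate}
\item[(a)] $\dim\delta(S)=\dim S$ for every totally isotropic subspace $S\subset V$.
\item[(b)] Every null vector $w$ belongs to a frame, and the null vectors separated from $w$ are dense in the null cone.
\item[(c)] If $\delta(u)$ and $\delta(w)$ are not proportional, then there is a null vector $v$ with $v\perp u$ and $v\sep w$.
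\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset V$ be maximal totally isotropic, and let $Y$ be a proper closed set of null directions. Apply Lemma \ref{transv} with $N=\delta(S)\times0\times\R$ and $\Omega=\{[v;t]:t\ne0,\ \R v\notin Y\}$. We obtain $M$ such that $B'$ puts $f[M]$ and $N$ in duality. In particular $\omega\notin M$, so $M\cap\omega^\perp$ projects onto a maximal totally isotropic subspace $T\subset V$. By Lemma \ref{lower}, $f(M\cap\Omega)$ spans $f[M]\cap\omega'^\perp$. It follows that $\delta(S)$ and $\delta(T)$ are in duality, and that $\delta(T)$ is spanned by the spaces $\delta(\R v)$ with $v\in T$ and $\R v\notin Y$.

For a subspace $S_0\subset S$, the space $\delta(T\cap S_0^\perp)$ has dimension at least $\nu-\dim S_0$ and is orthogonal to $\delta(S_0)$. Hence $\dim\delta(S_0)\le\dim S_0$, which proves (a).

Given $w_1=w$, take $S$ containing it. There is $v_1\in T$ with $v_1\sep w_1$ and $\R v_1\notin Y$, which proves the density statement. By (a), the spaces
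\[
\delta(S\cap v_1^\perp)=\delta(S)\cap\delta(v_1)^\perp\quad\text{and}\quad\delta(T\cap w_1^\perp)=\delta(T)\cap\delta(w_1)^\perp
\]
are again in duality. So we can continue the choice and, after scaling, obtain a frame.

For (c), take a frame with $w_1=u$. If $w$ were separated from no member other than $v_1$, then the null vector $\delta(w)$ would be a multiple of $\delta(u)$.
\end{proof}

As $e$ is arbitrary, (a) shows that $\phi$ maps every coherent line into a coherent line. In the chart, we can write
\[
f([v;t])=[\delta(v);\sigma_v(t)],\qquad \sigma_v:\R\setminus\{0\}\to\R\cup\{\infty\}.
\]
By Lemma \ref{lower}, $\sigma_v$ is not constant on any cofinite set. Put
\[
A_v=\{t\ne0:\sigma_v(t)\ne\infty\},\qquad U=\{x\in V:q(x)\ne0,\ f(x)\in V'\}.
\]
Each $A_v$ is infinite, and $U$ is dense by ampleness. Since $x\sim[u;b(x,u)]$, we have
\begin{equation}\label{e1}
\sigma_u(b(x,u))=b'(f(x),\delta(u))\qquad\text{if }x\in U\text{ and }b(x,u)\ne0 .
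\end{equation}
Now let $x\in U$, let $v$ be null with $b(x,v)\ne0$, and let $y=x+sv$ satisfy $q(y)\ne0$. The point $y$ is on the line joining $x$ to $[v;b(x,v)]$. Hence
\begin{equation}\label{e2}
f(y)=f(x)+\tau\,\delta(v)\qquad\text{for some }\tau\in\R\cup\{\infty\},
\end{equation}
where $\tau=\infty$ stands for the point $[\delta(v);b'(f(x),\delta(v))]$. If in addition $w\sep v$ and $b(x,w)\,b(y,w)\ne0$, then
\begin{equation}\label{e3}
\sigma_w(b(y,w))=\sigma_w(b(x,w))+\tau\,b'(\delta(v),\delta(w)).
\end{equation}
For finite $\tau$ this follows from (\ref{e1}). For $\tau=\infty$ it holds because $\omega'$ is the only point of $L_{\delta(w)}$ coherent with $f(y)$. In particular, $y\in U$ if and only if $b(y,w)\in A_w$.

Write $H(u,a)=\{x\in V:b(x,u)=a\}$. Two remarks will ensure that the side conditions of (\ref{e2}) hold generically.
\begin{itemize}
\item The form $q$ does not vanish identically on an affine subspace of codimension at most $2$ that misses $0$. Indeed, the span of such a subspace has dimension at least $n-1>\nu$.
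\item If $u,w$ are non-proportional null vectors and the null vector $v$ is orthogonal to neither, then $v\notin\Span(u,w)$. So $b(\cdot,v)$ is nonconstant on $H(u,a)\cap H(w,a')$.
\end{itemize}

\begin{lemma}\label{dense}
If $a\in A_u$, then $U\cap H(u,a)$ is dense in $H(u,a)$. If also $a'\in A_w$, and $\delta(u),\delta(w)$ are not proportional, then $U\cap H(u,a)\cap H(w,a')$ is dense in $H(u,a)\cap H(w,a')$.
\end{lemma}

\begin{proof}
Choose $v\sep u$ and project $V$ onto $H(u,a)$ along $v$. By (\ref{e3}), the points of $U$ in a suitable nonempty open set are sent into $U$. This gives the first claim.

For the second, choose $v$ as in Lemma \ref{frames}(c), and project $H(u,a)$ onto $H(u,a)\cap H(w,a')$ along $v$. Since $a\ne0$, neither $b(\cdot,v)$ nor $b(\cdot,w)$ vanishes identically on $H(u,a)$. So the same argument applies.
\end{proof}

\subsection{The groups of periods}

For a null vector $u$, put
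\[
\Pi_u=\{t:\sigma_u(a+t)=\sigma_u(a)\text{ for all but finitely many }a\},\qquad\Delta_u=A_u-A_u .
\]
Then $\Pi_u$ is an additive group, and it is contained in the infinite symmetric set $\Delta_u$.

\begin{lemma}\label{periods}
\begin{enumerate}
\item[(a)] If $t\in\Pi_u$, then $\sigma_u(a+t)=\sigma_u(a)$ whenever $a$ and $a+t$ are nonzero. In particular, $\Pi_u\ne\R$.
\item[(b)] If $u\sep v$ and $w\sep v$, then $\Pi_u/b(u,v)=\Pi_w/b(w,v)$.
\item[(c)] If $w\sep v$ and $u$ is not separated from $v$, then $\dfrac{b(u,v)}{b(w,v)}\,\Delta_w\subset\Pi_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,w$ be non-proportional and separated from $v$. Suppose that $s\,b(w,v)\in\Pi_w$, and put $t=s\,b(u,v)$. Let $a\in A_u$ with $a+t\ne0$. By Lemma \ref{dense}, there is $x\in U\cap H(u,a)$ such that $b(x,v)\,q(x+sv)\ne0$ and $b(x,w)$ avoids any prescribed finite set. For such an $x$, formula (\ref{e3}) for $w$ gives $\tau=0$. Then (\ref{e3}) for $u$ gives $\sigma_u(a+t)=\sigma_u(a)$. The same holds with $-t$ in place of $t$, so the equality is true for all nonzero $a$ and $a+t$.

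This proves (b), which is obvious for proportional $u,w$. It also proves (a): given $u$, Lemma \ref{frames}(b) provides suitable $v$ and $w$, and we pass from $u$ to $w$ and back.

For (c) we may assume that $b(u,v)\ne0$. Note that $\delta(u)$ and $\delta(w)$ are not proportional. Let $a',a''\in A_w$, and put $s=(a''-a')/b(w,v)$ and $t=s\,b(u,v)$. Given $a\in A_u$ with $a+t\ne0$, choose $x\in U\cap H(u,a)\cap H(w,a')$ with $b(x,v)\,q(x+sv)\ne0$. By (\ref{e3}) we have $x+sv\in U$. By (\ref{e2}), the vector $f(x+sv)-f(x)$ is orthogonal to $\delta(u)$. So (\ref{e1}) gives $\sigma_u(a+t)=\sigma_u(a)$. Exchanging $a'$ and $a''$ gives the same for $-t$, and hence $t\in\Pi_u$.
\end{proof}

\begin{lemma}\label{tri}
Let $w\sep w^*$ and $z\sep z^*$, with $b(w,w^*)=b(z,z^*)=1$. Let $u$ be a null vector with $b(u,w^*)=1$ and $b(u,z^*)=\pm\lambda\ne0$.
\begin{enumerate}
\item[(i)] If $u$ is separated from $w^*$ but not from $z^*$, then $\lambda\Delta_z\subset\Pi_w$.
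\item[(ii)] If $u$ is separated from $z^*$ but not from $w^*$, then $\Delta_w\subset\lambda\Pi_z$.
\item[(iii)] If $u$ is separated from both, then $\Pi_w=\lambda\Pi_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{periods}, $\Pi_u=\Pi_w$ if $u\sep w^*$, and $\Delta_w\subset\Pi_u$ otherwise. Likewise $\Pi_u=\lambda\Pi_z$ if $u\sep z^*$, and $\lambda\Delta_z\subset\Pi_u$ otherwise.
\end{proof}

Fix a frame, and let $V_0$ be its orthogonal complement. This is a definite space of dimension $n-2\nu$. We apply Lemma \ref{tri} to distinct members $w,z$ of the frame, with partners $w^*,z^*$, in two situations.
\begin{itemize}
\item If $w\perp z$, we take $u=w+\lambda z$.
\item If $z=w^*$ and $V_0\ne0$, we take
\begin{equation}\label{uy}
u(y)=w+y-\tfrac12q(y)\,w^*,\qquad y\in V_0 .
\end{equation}
Here $b(u(y),z^*)=b(u(y),w)=-\frac12q(y)$.
\end{itemize}
In both situations $u$ is null and orthogonal to all members of the frame except $w^*$ and $z^*$. So it is separated from at least one of these two. Thus, for every $\lambda>0$, one of the conclusions (i)--(iii) holds.

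\begin{proposition}\label{dich}
Either all the groups $\Pi_u$ are zero, or there is a valuation for which all of them are open and bounded.
\end{proposition}

\begin{proof}
Consider a pair $w,z$ as above. If $\Pi_w=0\ne\Pi_z$, then (ii) holds for all $\lambda>0$. This gives $\Pi_z=\R$, which is false. The case $\Pi_z=0\ne\Pi_w$ is symmetric. If both groups are nonzero, then Lemma \ref{val} applies to them.

Such pairs connect all the members of the frame: use orthogonal pairs if $\nu\ge2$, and note that $V_0\ne0$ if $\nu=1$. Since an open bounded subgroup determines the topology, the proposition holds for the members of the frame. Every null vector $u$ is separated from some member. So, by Lemma \ref{periods}(b), $\Pi_u$ is a nonzero multiple of the period group of that member's partner.
\end{proof}

\subsection{When the periods do not vanish}

\begin{proposition}\label{nonzero}
Assume that the groups $\Pi_u$ are open and bounded for a valuation. Then $V$ is split, and $f$ is locally constant, for this valuation, at every point of $U$.
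\end{proposition}

\begin{proof}
Suppose that $\dim V_0\ge2$. With the notation of (\ref{uy}), put $Y=\{y\in V_0:u(y)\sep w^*\}$. This set contains $0$. Let $y\in Y$ and $y'\in V_0\setminus Y$. Replacing $w$ by $u(y)$ gives another frame, so $u(y')\sep u(y)$. Moreover $b(u(y'),u(y))=-\frac12q(y'-y)$. Lemma \ref{periods}(b) and Lemma \ref{tri}(ii), applied in the new frame, give
\[
\Pi_w=\Pi_{u(y)}\subset\tfrac12q(y'-y)\,\Pi_{w^*}.
\]
As $\Pi_w\ne0$ and $\Pi_{w^*}$ is bounded, there is a ball $J$ such that this inclusion fails whenever $q(y'-y)\in J$. Hence $Y$ is stable under adding any vector $d\in V_0$ with $q(d)\in J$.

The ball $J$ contains arbitrarily large real numbers of both signs. In a Euclidean space of dimension at least $2$, any vector is the sum of two vectors of any prescribed sufficiently large length. Therefore $Y=V_0$. Then (i) or (iii) holds for every $\lambda>0$, so that $\lambda\Pi_{w^*}\subset\Pi_w$ for all $\lambda>0$. This gives $\Pi_w=\R$, a contradiction. Thus $V$ is split.

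Let $x\in U$. Choose a basis $p_1,\dots,p_n$ of null vectors with $b(x,p_i)\ne0$, and null vectors $u_i\sep p_i$ with $b(x,u_i)\ne0$. If $s_1,\dots,s_n$ lie in a small enough ball, then $s_i\,b(p_i,u_i)\in\Pi_{u_i}$, and the functions $q$, $b(\cdot,p_i)$, $b(\cdot,u_i)$ are nonzero at all the points $x_j=x+s_1p_1+\dots+s_jp_j$. By (\ref{e2}), (\ref{e3}) and Lemma \ref{periods}(a), we get $f(x_j)=f(x_{j-1})$ successively for $j=1,\dots,n$.
\end{proof}

\subsection{When the periods vanish}

The next lemma makes no assumption on the periods, and it will be used again in Section \ref{minksection}.

\begin{lemma}\label{add}
Let $v$ be a null vector, and suppose that there are $w,w'\sep v$ with $\delta(w),\delta(w')$ not proportional. Then there is a function $\tau_v:\R\to\R\cup\{\infty\}$ such that
\begin{equation}\label{e4}
\sigma_u(a+s\,b(u,v))=\sigma_u(a)+\tau_v(s)\,b'(\delta(u),\delta(v))
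\end{equation}
whenever $u\sep v$, $a\in A_u$ and $a+s\,b(u,v)\ne0$. The set on which $\tau_v$ is finite is the group $\Delta_u/b(u,v)$, and $\tau_v$ is additive on it with kernel $\Pi_u/b(u,v)$. In (\ref{e2}) we have $\tau=\tau_v(s)$.
\end{lemma}

\begin{proof}
Fix $s$. Let $a\in A_w$ and $a'\in A_{w'}$ be such that $a+s\,b(w,v)$ and $a'+s\,b(w',v)$ are nonzero. Choose $x\in U\cap H(w,a)\cap H(w',a')$ with $b(x,v)\,q(x+sv)\ne0$. By (\ref{e3}),
\[
\frac{\sigma_w(a+s\,b(w,v))-\sigma_w(a)}{b'(\delta(w),\delta(v))}=\frac{\sigma_{w'}(a'+s\,b(w',v))-\sigma_{w'}(a')}{b'(\delta(w'),\delta(v))}.
\]
As $a$ and $a'$ vary independently, both sides depend on $s$ only. Call their value $\tau_v(s)$. Any other $u\sep v$ can be paired in the same way with $w$ or with $w'$, so (\ref{e4}) holds.

Since $A_u$ is infinite, the assertions on finiteness, additivity and the kernel follow from (\ref{e4}). For the last assertion, use (\ref{e3}) with a vector separated from $v$ and orthogonal to neither $x$ nor $y$.
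\end{proof}

If the lemma applies to $v$ and to $w$, and $u$ is separated from both, then (\ref{e4}) gives
\begin{equation}\label{e5}
\tau_v\Bigl(\frac t{b(u,v)}\Bigr)\,b'(\delta(u),\delta(v))=\tau_w\Bigl(\frac t{b(u,w)}\Bigr)\,b'(\delta(u),\delta(w))\qquad(t\in\R).
\end{equation}

\begin{proposition}\label{zero}
If all the groups $\Pi_u$ are zero, then $\phi$ is standard.
\end{proposition}

\begin{proof}
By Lemma \ref{periods}(c), null vectors are now separated if and only if they are not orthogonal. Given a null vector $v$, choose a null vector $w$ with $b(v,w)=1$. Put $u=w+y-\frac12q(y)v$, where $y\perp v,w$ and $q(y)\ne0$. Then $u,v,w$ are pairwise separated, so Lemma \ref{add} applies to each of them.

We have $b(u,v)=1$, and $\lambda=b(u,w)$ can be given any value in some open half-line with endpoint $0$. By (\ref{e5}), for each such $\lambda$ the function $t\mapsto\tau_w(t/\lambda)$ is a nonzero multiple of $\tau_v$. Hence, for every $c>0$, there is $\mu_c\ne0$ with $\tau_v(ct)=\mu_c\tau_v(t)$ for all $t$. It follows that $\tau_v$ is finite everywhere, so it is additive and injective on $\R$. Since $\tau_v(c^2)=\mu_c^2\tau_v(1)$, it has constant sign on the positive reals. So it is monotone, and $\tau_v(s)=\alpha_vs$ with $\alpha_v\ne0$.

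Fix $x_0\in U$ and a basis $p_1,\dots,p_n$ of null vectors with $b(x_0,p_i)\ne0$. Applying (\ref{e2}) $n$ times, we find
\[
f\Bigl(x_0+\sum s_ip_i\Bigr)=f(x_0)+\sum s_i\alpha_{p_i}\delta(p_i)
\]
for generic $(s_1,\dots,s_n)$. Thus $f$ agrees with an affine map on a nonempty open set $\Omega\subset U$. Let $\Lambda$ be its linear part. Applying (\ref{e2}) within $\Omega$ gives $\Lambda v=\alpha_v\delta(v)$ for every null vector $v$. Hence $q'\circ\Lambda=\kappa q$, and $\kappa\ne0$ because separated vectors exist. The affine map therefore extends to a linear map $\iota:E\to E'$ with $Q'\circ\iota=\kappa Q$. By the equality of the Witt indices, $\iota(E)^\perp$ is anisotropic.

Let $x$ be a point in the domain of $f$ whose cone meets $\Omega$. Then $\Omega\cap x^\perp$ spans $x^\perp$, so $f(x)$ is orthogonal to $\iota(x^\perp)$. Being an isotropic vector of $\R\iota(x)\oplus\iota(E)^\perp$, it represents the same point as $\iota(x)$. Thus $f=\iota$ outside a finite set. Repeating the argument with this larger open set gives $f=\iota$ on the whole domain.

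Returning to $\phi$, we see that it is induced by a linear map $\jmath:E\to E'$ that multiplies $Q$ by a nonzero constant. Write $B'(\jmath(\cdot),\omega')=B(\cdot,h)$. This linear form vanishes at no point of $V$, so $h\ne0$ and $X\cap h^\perp\subset\omega^\perp$. As $r\ge2$, the set $X\cap h^\perp$ spans $h^\perp$, whence $h\in\R\omega$. So $\omega'$ lies in $\R\jmath(\omega)\oplus\jmath(E)^\perp$, and as before $\jmath(\omega)$ represents $\omega'$. It follows that the second coordinate of $\jmath(x,1,q(x))$ is a nonzero constant and that its first coordinate is affine in $x$. Therefore $\phi$ is standard.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
As $\phi$ is not standard, Propositions \ref{dich} and \ref{zero} show that Proposition \ref{nonzero} applies in every chart. In particular, $V$ is split.

Given $x\in V$, ampleness provides $e$ with $\phi(e)\not\sim\phi(x)$. In the chart at $e$, the point $x$ belongs to $U$. The change of coordinates is rational, so $\phi$ is locally constant at $x$ for some valuation topology $\mathcal T_x$. If $\phi(x)\ne\phi(x')$, then the fibres through $x$ and $x'$ are disjoint, and the approximation theorem forces $\mathcal T_x=\mathcal T_{x'}$. Since $\phi$ is not constant, all the topologies $\mathcal T_x$ coincide.
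\end{proof}

\begin{proof}[Proof of Corollary \ref{cont}]
Suppose that $\phi$ is neither standard nor almost degenerate. It has at least two fibres. By Theorem \ref{main} and Lemma \ref{wild}, each of them meets every set of positive measure. So $\phi$ is nowhere continuous. If $\phi$ were measurable, one fibre would have positive measure and would meet the other. This proves (a). Part (b) follows, because in the Euclidean topology a set $\{P\ne0\}$ is dense and a cone is closed.
\end{proof}

\section{Minkowski spaces}\label{minksection}

In this section $V=\M_n$ and $V'=\M_m$, with $n\ge3$ and $m\ge2$. Since the Witt index is $1$, pairwise coherent points lie on one coherent line, and a point outside a coherent line is coherent with at most one of its points. In particular, if $c\not\sim c'$, then distinct points of $\C(c)\cap\C(c')$ are not coherent.

\subsection{Almost degenerate maps}

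\begin{proposition}\label{almost}
An almost degenerate coherency preserver $\phi:\M_n\to\M_m$ satisfies (2) or (3) of Theorem \ref{mink}.
\end{proposition}

\begin{proof}
Put $\cE(c)=\{x:\phi(x)\not\sim c\}$. Let $L$ be a coherent line through a point $x\in\cE(c)$, with $L\not\subset\cE(c)$. Then $\phi(L)$ lies on a coherent line through $\phi(x)$, and this line misses $c$. So $\phi$ takes a single value $a(L)\in\C(c)\setminus\{c\}$ on $L\setminus\cE(c)$.

\emph{Step 1: either (3) holds, or some set $\cE(c)$ is finite.}
Choose $c$ such that the closure of $\cE(c)$ is not $V$. We may assume that $\cE(c)$ is infinite. The closure contains only finitely many cones, so some coherent line $L$ through a point of $\cE(c)$ meets $\cE(c)$ in a finite set. A generic point of $V$ is coherent with a point of $L\setminus\cE(c)$. Its image therefore lies on the coherent line $\ell'=\C(c)\cap\C(a(L))$. Thus $T=\{x:\phi(x)\notin\ell'\}$ has a closure $Z\ne V$.

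For $x\in T$, let $\pi(x)$ be the unique point coherent with $\phi(x)$ on the projective completion of $\ell'$. Then $\phi=\pi(x)$ on $\C(x)\setminus T$. Consequently,
\[
\pi(x)\ne\pi(z)\ \Longrightarrow\ \C(x)\cap\C(z)\subset T .
\]
Let $T_0=\{x\in T:\C(x)\not\subset Z\}$. This set is cofinite in $T$, and $\pi(T_0)\subset\ell'$.

We claim that non-coherent points $x,z\in T_0$ satisfy $\pi(x)=\pi(z)$. For generic $y\in\C(x)\cap\C(z)$, neither of the lines $xy$ and $zy$ lies in $Z$. If $\pi(x)\ne\pi(z)$, then $y\in T$, and $\pi(y)$ differs from one of these two values, say from $\pi(x)$. But then the line $xy$ lies in $T$, a contradiction.

If $T_0$ lies in a coherent line $\ell$, then $Z$ contains no cone. So $T=T_0\subset\ell$, and (3) holds. Assume that $T_0$ lies in no coherent line. If $\pi$ takes different values at two points of $T_0$, then these points are coherent, and the line $\ell$ joining them lies in $T$. Take $z\in T_0\setminus\ell$. By the claim, $\pi=\pi(z)$ at all but at most one point of the infinite set $\ell\cap T_0$, and hence also on $T_0\setminus\ell$. So in any case $\pi$ takes one value $a\in\ell'$ on a cofinite subset of $T$, and $\cE(a)$ is finite.

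\emph{Step 2: the case when $\cE(c)$ is finite.}
If $\cE(c)$ has at most one point, then (2) holds. Otherwise choose distinct $x,x'\in\cE(c)$, non-coherent if possible, and put $d=x'-x$.

Let $L=x+\R v$ and $L'=x'+\R v'$ be coherent lines with $v,v',d$ linearly independent. The relation $x+sv\sim x'+s'v'$ has the form $(s-s_0)(s'-s_0')=\rho$. Here $\rho\ne0$, because $d$ has a nonzero component in the anisotropic space $\{v,v'\}^\perp$. Hence $a(L)\sim a(L')$, so these two points lie on one coherent line through $c$. Any two coherent lines through $x$ that miss $x'$ admit a common such $L'$. Their values $a(L)$ thus lie on one line through $c$ and are coherent with $\phi(x)$. So they are all equal to one point $a$.

Let $y\in V$, and assume that $y$ is not on the line $xx'$ if that line is coherent. Then $y$ is coherent with a point of $L\setminus\cE(c)$ for some coherent line $L$ through $x$ that misses $x'$. This is clear if $y\sim x$, and otherwise it holds because $\C(x)\cap\C(y)$ is infinite. Hence $\phi(y)\sim a$.

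If $x\not\sim x'$, the whole range lies in $\C(a)$, and (2) holds. If $x\sim x'$, then $\cE(c)$ lies on the line $\ell=xx'$, and $\phi(V\setminus\ell)\subset\C(a)\cap\C(c)$. This is (3).
\end{proof}

\subsection{The three-dimensional case}

Let $\phi:\M_3\to\M_m$ be a coherency preserver that is neither standard nor almost degenerate, and let $\Sigma$ be its range. By Section \ref{proof} and Lemma \ref{wild}, the fibres of $\phi$ are dense, and in every chart the period groups are open for a valuation. Null vectors $v,w$ are separated exactly when $\delta(v),\delta(w)$ are not proportional.

The coherent lines through a point $e$ have at least two different image lines, by Lemma \ref{frames}. We call $e$ \textbf{branching} if they have at least three. A coherent line is \textbf{thin} if $\phi$ takes only two values on it.

\begin{lemma}\label{three}
\begin{enumerate}
\item[(a)] If $e$ is not branching, then of any two coherent lines through $e$ with different image lines, at least one is thin.
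\item[(b)] If $e$ is branching, then exactly one point of $\Sigma$ is not coherent with $\phi(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the chart at $e$.

(a) Let the lines be $L_w$ and $L_v$, with $b(v,w)=1$. No null vector is separated from both $v$ and $w$. By Lemma \ref{tri} and (\ref{uy}), every $\lambda>0$ satisfies $\lambda\Delta_v\subset\Pi_w$ or $\Delta_w\subset\lambda\Pi_v$. If neither line is thin, there are $d\in\Delta_w\setminus\Pi_w$ and $d'\in\Delta_v\setminus\Pi_v$. Then $\lambda=|d/d'|$ violates both inclusions.

(b) We must show that $f$ is constant on $U$. Suppose that $x,x'\in U$ and $f(x)\ne f(x')$. Choose pairwise separated null vectors $u,v,w$. Their images under $\delta$ are linearly independent, so we can label them so that
\[
f(x')-f(x)\notin\Span(\delta(v),\delta(w)).
\]
Rescale so that $b(v,w)=b'(\delta(v),\delta(w))=1$ and $|b(u,v)|=|b(u,w)|$. Put $\tau=\tau_v$. By (\ref{e5}), $\tau_w=\kappa\tau$ for some real $\kappa\ne0$.

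Take $x,x'$ generic in their fibres, and replace them by $x+b(x'-x,w)v$ and $x'+b(x-x',v)w$. By (\ref{e3}) the new points are in $U$, and now $d=x'-x$ is orthogonal to $v$ and $w$. By (\ref{e1}) and (\ref{e2}), the vector $d'=f(x')-f(x)$ is nonzero and orthogonal to $\delta(v)$ and $\delta(w)$. Hence $q'(d')\ne0$, and so $\rho=\frac12q(d)\ne0$.

For $s\ne0$, the points $x+sv$ and $x'+(\rho/s)w$ are coherent. For all but finitely many $s$, their images are $f(x)+\tau(s)\delta(v)$ and $f(x')+\kappa\tau(\rho/s)\delta(w)$. Therefore
\begin{equation}\label{e6}
\kappa\,\tau(s)\,\tau(\rho/s)=\tfrac12q'(d')\qquad\text{or}\qquad\{\tau(s),\tau(\rho/s)\}=\{0,\infty\}.
\end{equation}
The kernel $\Pi_w$ of $\tau$ is open for the valuation, so $\tau$ is locally constant and (\ref{e6}) holds for all $s\ne0$. Thus, if $\tau(\rho/s)=\varepsilon\tau(s)$ with $\varepsilon=\pm1$, then $\varepsilon$ is the sign of $\kappa q'(d')$.

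For $s=\sqrt{|\rho|}$ this relation holds with $\varepsilon=\operatorname{sgn}\rho$. Now take a real number $\eta>1$ with $\|\eta\|$ small, and put $s=\sqrt{|\rho|(\eta-1)}$. Then $\|s\|^2=\|\rho\|$, and
\[
\frac\rho s=-(\operatorname{sgn}\rho)\Bigl(s+\frac{s\eta}{1-\eta}\Bigr),\qquad\frac{s\eta}{1-\eta}\in\Pi_w .
\]
So the relation also holds with $\varepsilon=-\operatorname{sgn}\rho$, a contradiction.
\end{proof}

\begin{proposition}\label{range}
The range $\Sigma$ has one of the two forms stated in (4).
\end{proposition}

\begin{proof}
A generic point of $V$ is coherent with some point of a given coherent line. Since the fibres are dense, we obtain:
\begin{center}
$(*)$ for every coherent line $K$, each point of $\Sigma$ is coherent with a point of $\phi(K)$.
\end{center}

\emph{Case 1: some point $e$ is branching.}
Put $a=\phi(e)$, and let $c=\phi(x)$ be the only point of $\Sigma$ not coherent with $a$. Let $z\in\Sigma\setminus\{c\}$, so that $z\sim a$, and suppose that $z\not\sim c$. Apply $(*)$ to two lines through $x$ with different image lines. We get non-coherent points $c',c''\in\Sigma\setminus\{c\}$ that are coherent with $z$. They are also coherent with $a$, so $z=a$. Hence $\Sigma\subset\{a,c\}\cup(\C(a)\cap\C(c))$.

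\emph{Case 2: no point is branching, and some coherent line $K$ is not thin.}
Let $\ell$ be its image line, and choose $e_1,e_2,e_3\in K$ with distinct images $a_1,a_2,a_3$. By Lemma \ref{three}(a), there is a thin line through $e_i$ whose values are $a_i$ and a point $d_i\notin\ell$. A point of $\Sigma\setminus\ell$ is coherent with at most one $a_i$. By $(*)$, it is coherent with $d_j$ whenever it is not coherent with $a_j$. In particular, the $d_i$ are distinct and pairwise coherent, so they lie on a coherent line $\ell^*$. Every point of $\Sigma\setminus\ell$ is coherent with two of them, so $\Sigma\subset\ell\cup\ell^*$.

\emph{Case 3: no point is branching, and all coherent lines are thin.}
Fix $e$, put $a=\phi(e)$, and let $\ell_1,\ell_2$ be the image lines of the coherent lines through $e$. Choose $c\in\Sigma$ with $c\not\sim a$. By $(*)$, every coherent line through $e$ that maps into $\ell_i$ takes the values $a$ and $c_i$, where $c_i$ is the point of $\ell_i$ coherent with $c$. Thus $\phi(\C(e))=\{a,c_1,c_2\}$, and $c_1\not\sim c_2$. By $(*)$ again, each point of $\Sigma$ not coherent with $a$ lies in $\C(c_1)\cap\C(c_2)$.

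Finally, suppose that $z=\phi(x)$ is coherent with $a$ and differs from $a,c_1,c_2$. Then $x\not\sim e$, so a generic coherent line through $x$ meets $\C(e)$. The image of the intersection point differs from $z$ and is coherent with both $a$ and $z$. So generic coherent lines through $x$ are all mapped into the line $az$. This contradicts Lemma \ref{frames}(b) in the chart at $x$. Hence $\Sigma\subset\{c_1,c_2\}\cup(\C(c_1)\cap\C(c_2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mink}]
If $\phi$ is almost degenerate, apply Proposition \ref{almost}. If it is neither almost degenerate nor standard, then Theorem \ref{main} shows that $\M_n$ is split, that is, $n=3$, and that $\phi$ is locally constant for a valuation. Proposition \ref{range} then gives (4). The last assertion is Example \ref{ex}.
\end{proof}

\end{document}
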